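\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{The Euler--Poisson system on exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under a localized energy hypothesis, we prove that small, neutral, potential perturbations of the constant state of the three dimensional electron Euler--Poisson system exist globally and scatter in the exterior of an impermeable, insulating obstacle. The hypothesis holds for every smooth nontrapping obstacle. No symmetry, friction, or viscosity is assumed, so the result extends Guo's global existence theorem on $\R^3$ to domains with boundary. The localized energy estimate is used near the obstacle, and weighted Strichartz estimates with angular regularity are used away from it. The latter require a single Lorentz boost, whose commutator with the nonlocal electric term is controlled by the conservation of momentum.
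\end{abstract}

\maketitle

\section{Introduction}

Our aim is to show that small potential flows of an electron gas around a solid body never form shocks. Let $\K\subset\{|x|<R_0\}$, $R_0\ge1$, be the closure of a bounded open subset of $\R^3$ with smooth boundary, and suppose that $D=\R^3\setminus\K$ is connected. On $\R_+\times D$ we study
\begin{equation}\label{EP0}
\begin{cases}
\pa_t\varrho+\dv(\varrho v)=0,\\
\pa_tv+v\cdot\nabla v+\varrho^{-1}\nabla p(\varrho)=\nabla\phi,\qquad \Delta\phi=\varrho-1,\\
v\cdot\nu=0,\quad \pa_\nu\phi=0\quad\text{on }\pa D.
\end{cases}
\end{equation}
Here $\varrho$ and $v$ are the density and velocity of the electrons, $\phi$ is the electric potential, and $\nu$ is the outer unit normal of $D$. The pressure $p$ is any smooth function with $p'(1)>0$, and we choose units so that $p'(1)=1$.

It is convenient to regard $E=\nabla\phi$ as an unknown. Let $\G$ be the closed subspace of $L^2(D;\R^3)$ consisting of gradients, and let $Q$ be the orthogonal projection onto $\G$. The kernel of $Q$ consists of the divergence free fields that are tangent to $\pa D$; see \cite[Chapter III]{Galdi}. Define $h$ by $h(1)=0$ and $h'(\varrho)=p'(\varrho)/\varrho$, and put $n=\varrho-1$. In terms of $W=(n,v,E)$, the problem becomes
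\begin{equation}\label{EP}
\begin{cases}
\pa_tn+v\cdot\nabla n+\varrho\dv v=0,\\
\pa_tv+v\cdot\nabla v+h'(\varrho)\nabla n=E,\\
\pa_tE=-Q(\varrho v),\\
v\cdot\nu|_{\pa D}=0,\qquad W(0)=W_0=(n_0,v_0,E_0).
\end{cases}
\end{equation}
Its linearization is governed by the Klein--Gordon operator
\[P=\pa_t^2-\Delta+1.\]
We write $D_i=D\cap\{|x|<iR_0\}$.

{\bf Hypothesis 1: Potential flow.} The data satisfy
\begin{equation}\tag{H1}\label{H1}
v_0,E_0\in\G,\qquad \dv E_0=n_0,\qquad E_0\cdot\nu|_{\pa D}=0.
\end{equation}
When working in $H^M$, we include in \eqref{H1} the necessary compatibility conditions: the fields $\pa_t^iv(0)$, $0\le i\le M-1$, computed formally from \eqref{EP}, are tangent to $\pa D$. For instance, these hold to all orders if the data are a finite sum of smooth pieces, supported in disjoint balls in $D$ and radial about their centers. In that case all the formal time derivatives are supported in the same balls.

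{\bf Hypothesis 2: Localized energy.} There is an integer $\ell\ge0$ with the following property. Suppose that $Pu=f$, $\pa_\nu u|_{\pa D}=0$, $u=0$ for $t\le1$, and $f$ vanishes for $|x|>2R_0$. Then, uniformly in $T_*$,
\begin{equation}\tag{H2}\label{H2}
\|u\|_{L^2([0,T_*]\times D_3)}\lesssim\sum_{|\mu|\le\ell}\|\pa_{t,x}^\mu f\|_{L^2([0,T_*]\times D)}.
\end{equation}
This concerns only the scalar linear equation. We check in Section \ref{sec-H} that it holds whenever $\K$ is nontrapping.

Our result is the following. Theorem \ref{main} gives its quantitative form.

\begin{thm}\label{meta}
Assume \eqref{H2}; for example, let $\K$ be nontrapping. Then for all sufficiently small, regular, and decaying data satisfying \eqref{H1}, the problem \eqref{EP} has a global classical solution. Its Sobolev norm stays small, and $v$ and $E$ scatter to free Klein--Gordon waves.
\end{thm}

The decay that we require includes $|x|E_0\in L^2$. For integrable $n_0$, this forces the neutrality condition $\int n_0\,dx=0$.

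Without the electric field, arbitrarily small data can lead to singularities \cite{Sideris}. Guo \cite{Guo} discovered that the field prevents this for small, neutral, irrotational flows on $\R^3$. Neutrality was removed in \cite{GMP}, and the Cauchy problems in two dimensions and in one dimension were solved in \cite{IP}, \cite{LW} and in \cite{GHZ}, respectively. These proofs rest on Fourier analysis and on normal forms in the spirit of \cite{Shatah}.

In the presence of a boundary, the global results without symmetry that we know of use dissipation. Guo and Strauss \cite{GS} treated bounded domains with friction, and Liu, Luo, and Zhong \cite{LLZ} treated dissipative models on three dimensional exterior domains. To our knowledge, the conservative problem \eqref{EP0} has been open for nonradial data, even outside a ball. There is an extensive theory of quasilinear wave equations outside obstacles; see \cite{MetSo} and, for the Neumann condition, \cite{LY}, \cite{HYY}. It is built for local, massless equations. For the Klein--Gordon equation, even a localized potential is a serious obstruction to the classical methods of \cite{Kl} and \cite{Shatah}. L\'eger and Pusateri \cite{LP} overcame it for the nonlinearity $u^2$ by means of the distorted Fourier transform.

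We take our strategy from the work of Metcalfe and Wang \cite{MW} on the Strauss conjecture, which builds on \cite{LMSTW}, \cite{HMSSZ}, and \cite{FW}. There the geometry enters only through an assumed localized energy estimate. Near infinity, localized energy and a trace estimate on spheres are combined into weighted Strichartz estimates, and two rotations suffice to handle the nonlinearity.

Two further steps are needed for \eqref{EP}. First, to obtain enough decay we prove a trace estimate that involves a Lorentz boost $L_i=t\pa_i+x_i\pa_t$. Boosts have coefficients of size $t$ at the obstacle, and we pay for this with a time-weighted version of \eqref{H2}. Local decay was used for a similar purpose in one dimension in \cite{LLS}. We allow $LW$ to grow in a weighted norm, and the Strichartz estimate compensates for the growth.

Second, the nonlinearity contains the nonlocal term $Q(nv)$. Even on $\R^3$, the commutator $[L_i,Q]=[x_i,Q]\pa_t$ is singular at low frequencies. However, conservation of momentum shows that $\pa_t(nv)$ is the divergence of a quadratic expression, and this cancels the singularity. No normal form is used. We do not try to obtain the optimal rate of decay.

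\subsection{Notations}
We write $x=r\omega$ with $\omega\in\mathbb S^2$, $\la x\ra=(1+r^2)^{1/2}$, and $\pa=(\pa_t,\nabla)$. The rotations $x_i\pa_j-x_j\pa_i$ are denoted by $\Omega$. All vector fields act componentwise. An expression such as $\|\pa^{\le k}f\|$ or $\|L^{\le1}f\|$ is the sum of the norms over all products of at most that many fields. We set
\[Z^{\le k}=\pa^{\le k}\Omega^{\le2},\]
so that the number of rotations never exceeds two. The fields $\pa,\Omega,L$ commute with $P$. Moreover, $[\pa,\Omega]$ and $[\pa,L]$ are combinations of the $\pa$, and $[\Omega,L]$ is a combination of the $L$.

We fix a smooth radial function $\psi$ that vanishes for $r\le R_0$ and equals $1$ for $r\ge2R_0$. Unless indicated otherwise, time norms are taken over $[1,T_*]$, where $T_*\ge2$, and constants do not depend on $T_*$. The letter $T$ denotes a number $2^i$, $i\ge0$, and $L^p_T$ is the norm over $[T,2T]\cap[1,T_*]$. In $L^\infty_rL^2_\omega$, the supremum is over $r\ge R_0$ for functions on $D$ and over $r>0$ for functions on $\R^3$.

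Our linear estimates may lose finitely many derivatives. Given $k$, we let $k'$ be an integer that depends only on $k$ and $\ell$ and that may increase from line to line. A function is called \emph{regular} if $\la x\ra Z^{\le K}f\in L^\infty([0,T_*];L^2)$ for a $K$ that is sufficiently large in terms of the $k$ under discussion.

\section{Discussion of Hypothesis 2}\label{sec-H}

The estimate \eqref{H2} implies its higher order versions. Indeed, apply it to the functions $\pa_t^iu$, and use elliptic regularity for the Neumann problem $\Delta u=\pa_t^2u+u-f$ on finitely many nested domains between $D_2$ and $D_3$. This gives
\begin{equation}\label{H2k}
\|\pa^{\le k}u\|_{L^2L^2(D_2)}\lesssim\|\pa^{\le k'}f\|_{L^2L^2}.
\end{equation}

\subsection{Polynomial resolvent bounds}
Let $\Delta_N$ be the Neumann Laplacian on $D$, and suppose that for some integer $K\ge0$,
\begin{equation}\label{res}
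\|\mathbf 1_{D_3}(-\Delta_N-z)^{-1}\mathbf 1_{D_3}\|_{L^2\to L^2}\lesssim(1+|z|)^K,\qquad z\in\mathbb C\setminus[0,\infty).
\end{equation}
Then \eqref{H2} holds with $\ell=2K$. To see this, take $z=(\tau-i\epsilon)^2-1$ with $0<\epsilon<1$, and use Plancherel's theorem in $t$ to get
\[\|e^{-\epsilon t}u\|_{L^2(\R\times D_3)}\lesssim\|e^{-\epsilon t}(1+\pa_t)^{2K}f\|_{L^2(\R\times D)}.\]
Replacing $(1+\pa_t)^{2K}f$ by zero for $t>T_*$ changes neither $f$ nor $u$ for $t\le T_*$. We do so and let $\epsilon\to0$.

\subsection{Nontrapping obstacles}
The obstacle is nontrapping if the generalized rays that start in a ball containing $\K$ all leave it within a fixed time. Strictly convex bodies are examples. For a smooth nontrapping obstacle in $\R^3$ with connected complement, \eqref{res} holds with $K=0$. For bounded $z$, this is the absence of real scattering poles, including the origin \cite{LaxP}, \cite{Vainberg}. For large $z$, it is the nontrapping estimate that follows from the propagation of singularities \cite{MelSj}; see \cite{Melrose}, \cite{Vainberg}. Theorem \ref{meta} is therefore unconditional for these obstacles.

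\section{Sobolev-type estimates}

Integration along rays and the Schwarz inequality give the familiar trace estimates
\begin{equation}\label{trace}
r^{1/2}\|f(r\,\cdot)\|_{L^2_\omega}\lesssim\|\nabla f\|_{L^2(|x|>r)},\qquad
r\|f(r\,\cdot)\|_{L^2_\omega}\lesssim\|f\|_{H^1(|x|>r)}
\end{equation}
for $f\in H^1$. The next lemma replaces $\nabla$ by $t^{-1}L$ in the first of these. It is related to the decay estimates of \cite{Kl} and \cite[Chapter 7]{Hor}, but it uses only one boost and a fixed time slice.

\begin{lem}[Trace estimate with a boost]\label{lem-trace}
For $t\ge1$ and regular $u$ on $\R^3$,
\begin{equation}\label{btrace}
t\|r^{1/2}u(t)\|_{L^\infty_rL^2_\omega}\lesssim\|\pa^{\le2}L^{\le1}u(t)\|_{L^2}+\|r\nabla^{\le1}Pu(t)\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
Take $u$ real, and put $z=\pa_tu$, $\beta=r/t$, and $G=|\pa^{\le1}L^{\le1}u|+r|Pu|$. Summing over $i$, we have
\begin{gather*}
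\omega_iL_iu=t\pa_ru+rz,\qquad \pa_iL_iu=t\Delta u+r\pa_rz+3z,\\
\omega_i\pa_tL_iu=t\pa_rz+\pa_ru+r(\Delta u-u+Pu).
\end{gather*}
Eliminating $\Delta u$ yields
\begin{equation}\label{ode}
\pa_ru=-\beta z+O(G/t),\qquad(1-\beta^2)\pa_rz=\beta u+O\bigl((1+\beta)G/t\bigr).
\end{equation}

For $r\le t$, let $e(r)=\int_{\mathbb S^2}\bigl(u^2+(1-\beta^2)z^2\bigr)\,d\omega$. The terms $\pm2\beta uz$ cancel in its derivative, so
\[|e'(r)|\lesssim t^{-1}\|(u,z)\|_{L^2_\omega}\|G\|_{L^2_\omega}.\]
As $|u|+|z|\le G$, it follows that
\[\sup_{[t/2,t]}e\le\frac2t\int_{t/2}^te\,dr+\int_{t/2}^t|e'|\,dr\lesssim t^{-3}\|G\|_{L^2}^2.\]
For $r\le t/2$ we have $\|(u,z)\|_{L^2_\omega}\lesssim e^{1/2}$, and hence
\[e(r)^{1/2}\lesssim e(t/2)^{1/2}+t^{-1}\int_r^{t/2}\|G(s\,\cdot)\|_{L^2_\omega}\,ds\lesssim t^{-1}r^{-1/2}\|G\|_{L^2}.\]
This proves \eqref{btrace} in the region $r\le t$.

For $r\ge t$, let $y=(1-\beta^{-2})uz$. By \eqref{ode},
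\[\pa_ry+\frac2ry=-\beta^{-1}u^2-\beta(1-\beta^{-2})z^2+O(G^2/t).\]
The left side has integral zero over $\{|x|>t\}$, because $y$ is integrable and vanishes at $r=t$. Therefore $\|r^{-1/2}u\|_{L^2(|x|>t)}\lesssim t^{-1}\|G\|_{L^2}$. The same bound applies to $\nabla u$, with its own $G$. Sobolev's inequality on $[r,r+1]$ gives
\[r^{1/2}\|u(r\,\cdot)\|_{L^2_\omega}\lesssim\||x|^{-1/2}\nabla^{\le1}u\|_{L^2(|x|>t)},\qquad r\ge t,\]
and the lemma follows.
\end{proof}

Lost derivatives will be recovered from an unweighted energy by interpolation.

\begin{lem}\label{lem-int}
Let $\eta>0$, and let $K>k$ be so large that $\theta=\frac{k+1}{K+1}$ satisfies $3\theta<\eta(1-\theta)$. If $J$ is an interval with $|J|\ge1$ and $p\in\{1,2\}$, then on $J\times D$,
\[\|\pa^{\le k}f\|_{L^pL^2}\lesssim\|\la x\ra^\eta f\|_{L^pL^2}^{1-\theta}\Bigl(|J|\,\|\la x\ra^{-3}\pa^{\le K}f\|_{L^\infty L^2}\Bigr)^\theta.\]
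\end{lem}

\begin{proof}
Let $\Sigma$ be the product of a unit interval with $D_2$ or with an annulus $\{R<|x|<2R\}$, $R=2^iR_0$, $i\ge1$. These sets satisfy a uniform cone condition. Thus $\|f\|_{H^l(\Sigma)}\lesssim\|f\|_{L^2(\Sigma)}^{1-l/K}\|f\|_{H^K(\Sigma)}^{l/K}$ for $l\le K$, with a uniform constant \cite[Chapter 5]{AF}. We also have
\[\|f\|_{L^2(\Sigma)}^2\le\|f\|_{L^1L^2(\Sigma)}\|f\|_{L^\infty L^2(\Sigma)}\lesssim\|f\|_{L^1L^2(\Sigma)}\|f\|_{H^1(\Sigma)}.\]
Using first $l=1$ and then $l=k$, we obtain
\[\|f\|_{H^k(\Sigma)}\lesssim\|f\|_{L^1L^2(\Sigma)}^{1-\theta}\|f\|_{H^K(\Sigma)}^\theta.\]
Inserting the weights produces the summable factor $R^{3\theta-\eta(1-\theta)}$. Finally, cover $J$ by $O(|J|)$ unit subintervals with bounded overlap, and apply H\"older's inequality to the sum over them.
\end{proof}

\section{Weighted Strichartz estimates}

Fix
\[\delta=\frac1{25},\qquad b=\frac12+2\delta,\qquad m(t,x)=t^\delta+\la x\ra^{1/2},\]
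and note that $\frac12<b<\frac35$. Solutions and sources will be measured in the norms
\begin{multline}\label{X}
\|U\|_{X_k}=\|\la x/t\ra Z^{\le k}U\|_{L^\infty L^2}+\|t^b\pa^{\le k}U\|_{L^2L^2(D_2)}\\
+\sup_TT^{1/2}\|mZ^{\le k}U\|_{L^2_TL^\infty_rL^2_\omega}
+\sup_TT^{\delta-1/2}\|m^{-1}Z^{\le k}L^{\le1}U\|_{L^2_TL^2}
\end{multline}
and
\begin{multline}\label{N}
\|F\|_{N_k}=\|Z^{\le k}L^{\le1}F\|_{L^1L^2}+\|t\la x\ra^{-1}\pa^{\le k}F\|_{L^1L^2}\\
+\|t^{-1/2}\la x\ra Z^{\le k}F\|_{L^2L^2}.
\end{multline}
The last two terms in \eqref{X} are designed so that $U\cdot LU$ has size $T^{-\delta}$ in $L^1_TL^2$. We use the same norms on $\R^3$, with $D_2$ replaced by $B=\{|x|<2R_0\}$.

\begin{thm}\label{thm-lin}
Assume \eqref{H2}. Let $U$ be a regular vector field on $[0,T_*]\times D$ that vanishes for $t\le1$. Suppose that $U(t)\in\G$ for all $t$ and that $U\cdot\nu|_{\pa D}=0$. Then
\[\|U\|_{X_k}\lesssim\|PU\|_{N_{k'}}.\]
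\end{thm}

We first note some elementary properties of the norms. In either of them, applying $\pa$ costs one unit in $k$, and $\|\psi F\|_{N_k}\lesssim\|F\|_{N_{k+2}}$. If $f$ vanishes for $|x|>2R_0$, then \eqref{trace} and Sobolev's inequality in $t$ give
\begin{equation}\label{cpt}
\begin{gathered}
\|f\|_{X_k}\lesssim\|t^b\pa^{\le k+3}f\|_{L^2L^2},\\
\|f\|_{N_k}+\|t^b\pa^{\le k}f\|_{L^2L^2}\lesssim\|t\,\pa^{\le k+3}f\|_{L^1L^2}.
\end{gathered}
\end{equation}

Next we collect estimates on $\R^3$. Let $\Lambda=(1-\Delta)^{1/2}$ and $S(t)=\Lambda^{-1}\sin(t\Lambda)$. For $f$ vanishing when $t\le1$, let $\So f=\int_1^tS(t-s)f(s)\,ds$ be the forward solution of $Pw=f$. The operator $\So$ commutes with $\pa$, $\Omega$, and $L$. The energy inequality and the identity $P(x_iw)=x_iPw-2\pa_iw$ show that
\begin{equation}\label{en}
\begin{gathered}
\|\pa^{\le1}\So f\|_{L^\infty L^2}\lesssim\|f\|_{L^1L^2},\\
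\|t^{-1}x\,\So f\|_{L^\infty L^2}\lesssim\|f\|_{L^1L^2}+\|t^{-1/2}xf\|_{L^2L^2}.
\end{gathered}
\end{equation}
We also use the standard dispersive bound $\|\Lambda^{-a}e^{it\Lambda}\|_{L^1\to L^\infty}\lesssim\la t\ra^{-3/2}$ for $a\ge4$; see, e.g., \cite[Section 7.2]{Hor}. Together with the $TT^*$ argument and Minkowski's inequality, it gives
\begin{equation}\label{disp}
\|S(t)g\|_{L^\infty}\lesssim\la t\ra^{-3/2}\|\nabla^{\le4}g\|_{L^1},\qquad
\|\So f\|_{L^2L^\infty}\lesssim\|\nabla^{\le1}f\|_{L^1L^2}.
\end{equation}
The function $L_iS(t)g$ is a free wave with data $(x_ig,0)$. Hence \eqref{btrace} for $t\ge1$ and \eqref{trace} for $t\le1$ yield
\begin{equation}\label{disp2}
\|r^{1/2}S(t)g\|_{L^\infty_rL^2_\omega}\lesssim\la t\ra^{-1}\|\la x\ra\nabla^{\le2}g\|_{L^2}.
\end{equation}

Finally, if $f$ vanishes for $|x|>2R_0$, we have a localized energy estimate of the type used in \cite{KSS}:
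\begin{equation}\label{kss}
\|\la x\ra^{-1/2}\nabla\So f\|_{L^2([1,t]\times\R^3)}\lesssim(\log2t)^{1/2}\|f\|_{L^2([1,t]\times\R^3)}.
\end{equation}
It can be proved by the one dimensional argument of \cite{KPV}. Write $x=(x_i,x')$, and take the Fourier--Laplace transform in $t$ and the Fourier transform in $x'$. Then $P$ becomes $-\pa_i^2+\lambda^2$ with $\operatorname{Re}\lambda>0$, and the kernel of $\pa_i(-\pa_i^2+\lambda^2)^{-1}$ has modulus at most $\frac12$. By Plancherel's theorem and causality,
\[\|\pa_i\So f\|_{L^\infty_{x_i}L^2_{t,x'}}\le\|f\|_{L^1_{x_i}L^2_{t,x'}}\lesssim\|f\|_{L^2}\]
on $[1,t]$. Since $|x_i|\le2R_0+t$ on the support of $\So f$, this implies \eqref{kss}.

We now estimate $\So$ on two kinds of sources.

\begin{lem}\label{lem-flat}
Let $F$ and $g$ be regular functions on $[0,T_*]\times\R^3$ that vanish for $t\le1$, and suppose that $g$ vanishes for $|x|>2R_0$. Then
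\begin{align}
\|\So F\|_{X_k}&\lesssim\|F\|_{N_{k'}},\label{far}\\
\|\So g\|_{X_k}&\lesssim\|t^b\pa^{\le k'}g\|_{L^2L^2}.\label{near}
\end{align}
\end{lem}

\begin{proof}
In each case we normalize the right side to be $1$.

Let $V$ be one of the functions $Z^{\le k}\So F$. The commutation relations, \eqref{en}, and \eqref{disp} give
\[\|\la x/t\ra V\|_{L^\infty L^2}+\|\pa^{\le2}L^{\le1}V\|_{L^\infty L^2}+\|(LV,\pa_tV)\|_{L^2L^\infty}\lesssim1.\]
Since $m\ge t^\delta$, this controls the first and last terms of \eqref{X}. By Lemma \ref{lem-trace} and the last term of \eqref{N},
\begin{equation}\label{V1}
\|r^{1/2}V\|_{L^2_TL^\infty_rL^2_\omega}\lesssim T^{-1/2}.
\end{equation}
For $R\ge1$, integrating inward from $r=R$ shows that
\[\|V\|_{L^\infty_rL^2_\omega}\lesssim R^{-1/2}\|r^{1/2}V\|_{L^\infty_rL^2_\omega}+R\|\nabla V\|_{L^\infty(|x|<R)}.\]
We write $\nabla V=t^{-1}(LV-x\pa_tV)$ and choose $R=T^{1/5}$ to obtain
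\begin{equation}\label{V2}
\|V\|_{L^2_TL^\infty_rL^2_\omega}\lesssim R^{-1/2}T^{-1/2}+R^2T^{-1}\lesssim T^{-3/5}.
\end{equation}
As $\frac12+\delta<b<\frac35$, the bounds \eqref{V1} and \eqref{V2} control the two middle terms of \eqref{X}. This proves \eqref{far}.

For \eqref{near}, let $f$ be one of the functions $Z^{\le k}g$. Put $w=\So f$ and $\gamma(s)=\|\pa^{\le4}f(s)\|_{L^2}$. Then $\|s^b\gamma\|_{L^2}\lesssim1$, and so $\|\gamma\|_{L^1}\lesssim1$. The first term of \eqref{X} is bounded by \eqref{en}. By \eqref{disp} and \eqref{disp2},
\[\|w(t)\|_{L^\infty}\lesssim\int_1^t\frac{\gamma(s)\,ds}{\la t-s\ra^{3/2}},\qquad
\|r^{1/2}w(t)\|_{L^\infty_rL^2_\omega}\lesssim\int_1^t\frac{\gamma(s)\,ds}{\la t-s\ra}.\]
We use the $L^1$ bound on $\gamma$ when $s\le t/2$ and Young's inequality when $s\ge t/2$. The result is
\[\|t^bw\|_{L^2L^\infty}\lesssim1,\qquad\|r^{1/2}w\|_{L^2_TL^\infty_rL^2_\omega}\lesssim T^{-1/2}+T^{-b}\log2T\lesssim T^{-1/2},\]
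which controls the two middle terms. For the last term, write
\[L_iw=\pa_i\So(tf)+\So(x_i\pa_tf).\]
Both $w$ and $\So(x_i\pa_tf)$ are bounded in $L^\infty L^2$, and for them we use $m\ge t^\delta$. For the remaining piece we use $m\ge\la x\ra^{1/2}$ and \eqref{kss}:
\[\|m^{-1}\nabla\So(tf)\|_{L^2_TL^2}\lesssim(\log2T)^{1/2}T^{1-b}\lesssim T^{1/2-\delta}.\qedhere\]
\end{proof}

The next lemma inserts a time weight into the localized energy estimate. It is the only place where \eqref{H2} is used.

\begin{lem}\label{lem-loc}
Assume \eqref{H2}, and let $u$ and $f$ be as in that hypothesis. Then
\begin{equation}\label{loc}
\|t^\beta\pa^{\le k}u\|_{L^2L^2(D_2)}\lesssim\|t^\beta\pa^{\le k'}f\|_{L^2L^2},\qquad0\le\beta\le b.
\end{equation}
\end{lem}

\begin{proof}
The case $\beta=0$ is \eqref{H2k}. It is therefore enough to prove \eqref{loc} for $\beta>0$, assuming it for the exponent $\alpha=\max(\beta-\frac14,0)$ and all $k$.

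We have $\psi u=\So g$, where $g=\psi f-[\Delta,\psi]u$. Put $\gamma(s)=\|\pa^{\le k}\nabla^{\le4}g(s)\|_{L^2}$. By assumption, $\|s^\alpha\gamma\|_{L^2}$ is bounded by the right side of \eqref{loc}. Define
\[c=\So(t^\beta g)-t^\beta\So g=\int_0^{t-1}\bigl((t-\tau)^\beta-t^\beta\bigr)S(\tau)g(t-\tau)\,d\tau.\]
For $1\le s\le t$ and $i\ge0$ we have $|s^{\beta-i}-t^{\beta-i}|\lesssim t^\beta-s^\beta$. Thus \eqref{disp} gives
\[\|\pa^{\le k}c(t)\|_{L^\infty}\lesssim\int_1^t(t^\beta-s^\beta)\la t-s\ra^{-3/2}\gamma(s)\,ds.\]
When $s\ge t/2$, the kernel is $O(s^\alpha\la t-s\ra^{-5/4})$. Since $\alpha<\frac12$, the region $s\le t/2$ contributes at most
\[Ct^{\beta-3/2}t^{1/2-\alpha}\|s^\alpha\gamma\|_{L^2}\le Ct^{-3/4}\|s^\alpha\gamma\|_{L^2}.\]
Hence, for every $k$, the norm $\|\pa^{\le k}c\|_{L^2L^\infty}$ is bounded by the right side of \eqref{loc}.

Now $Pc=-\psi[\pa_t^2,t^\beta]u$. So $\tilde u=t^\beta u+\psi c$ satisfies the Neumann condition and
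\[P\tilde u=t^\beta f+(1-\psi^2)[\pa_t^2,t^\beta]u-[\Delta,\psi]c.\]
This source vanishes for $|x|>2R_0$. The coefficients of $[\pa_t^2,t^\beta]$ are bounded for $t\ge1$, so the second term is controlled by \eqref{H2k}. The third was just estimated. Applying \eqref{H2k} to $\tilde u$ and subtracting $\psi c$ proves \eqref{loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lin}]
Let $F=PU$. We first claim that
\begin{equation}\label{Uloc}
\|t^b\pa^{\le k}U\|_{L^2L^2(D_2)}\lesssim\|F\|_{N_{k'}}.
\end{equation}
Cutting off $U$ would destroy its gradient structure, so we cut off potentials instead.

Write $F=\nabla\Phi$, where $\Phi(t)$ has mean zero on $D_2$. By Poincar\'e's inequality, $\|\pa^{\le k}\Phi\|_{L^2(D_2)}\lesssim\|\pa^{\le k}F\|_{L^2(D_2)}$. On $\R^3$ we set
\[V=\So\nabla(\psi\Phi)=\So(\psi F+\Phi\nabla\psi).\]
By \eqref{cpt} and \eqref{far}, $\|V\|_{X_k}\lesssim\|F\|_{N_{k'}}$. The field $V$ is curl free, so $V=\nabla\varphi$, where $\varphi(t)$ has mean zero on $B$. As $P\varphi-\psi\Phi$ has zero gradient, averaging over $B$ gives
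\[P\varphi=\psi\Phi+\kappa(t),\qquad\kappa=-\frac1{|B|}\int_B(\dv V+\psi\Phi)\,dx.\]
It follows that
\[P\bigl(U-\nabla(\psi\varphi)\bigr)=\nabla f,\qquad f=(1-\psi^2)\Phi+(1-\psi)\kappa+[\Delta,\psi]\varphi.\]
The function $f$ vanishes for $|x|>2R_0$. Poincar\'e's inequality, \eqref{cpt}, and the bound on $V$ give
\[\|t^b\pa^{\le k}\varphi\|_{L^2L^2(B)}+\|t^b\pa^{\le k}f\|_{L^2L^2}\lesssim\|F\|_{N_{k'}}.\]

Let $u$ be the forward solution of $Pu=f$ with $\pa_\nu u|_{\pa D}=0$. The field $U'=U-\nabla(\psi\varphi)-\nabla u$ is curl free and tangent to $\pa D$. It solves $PU'=0$ and vanishes for $t\le1$. Since $\Delta U'=\nabla\dv U'$, the energy
\[\int_D|\pa_tU'|^2+|\dv U'|^2+|U'|^2\,dx\]
is conserved, and so $U'=0$. Lemma \ref{lem-loc} applied to $u$ now proves \eqref{Uloc}.

To finish, decompose
\[U=(1-\psi)U+\So(\psi F)-\So([\Delta,\psi]U).\]
Apply \eqref{cpt}, \eqref{far}, and \eqref{near} to the three terms, respectively, and then use \eqref{Uloc}.
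\end{proof}

\section{The nonlocal term}

The purpose of this section is to bound $Q$ in $N_k$ on fields that obey a conservation law.

\begin{prop}\label{prop-Q}
Let $j$ be a regular vector field and $\T$ a regular matrix field on $[0,T_*]\times D$. If $\pa_tj=\dv\T$, then
\[\|Qj\|_{N_k}\lesssim\|j\|_{N_{k+3}}+\|\T\|_{N_k}.\]
\end{prop}

Let $Q_0$ be the Fourier multiplier on $\R^3$ with symbol $\xi\otimes\xi/|\xi|^2$. We say that a multiplier has degree $d$ if its symbol is homogeneous of degree $d$ and smooth away from the origin. Commuting with $\Omega$ preserves the degree, and commuting with $x_i$ lowers it by one. By Hardy's inequality in $\xi$, a multiplier $A$ of degree $-1$ satisfies
\begin{equation}\label{hardy}
\|Af\|_{L^2}\lesssim\|xf\|_{L^2}.
\end{equation}
Therefore multipliers of degree $0$ are bounded for the norm $\|\la x\ra f\|_{L^2}$ and, by duality, for the norm $\|\la x\ra^{-1}f\|_{L^2}$.

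The effect of the boundary on $Q$ is a term that decays like the field of a dipole.

\begin{lem}\label{lem-R}
On $D$, let $\Rm j=Qj-Q_0(\psi j)$. Then
\[\|\la x\ra\nabla^{\le k}\Omega^{\le2}\Rm j\|_{L^2(D)}\lesssim\|\la x\ra^{-1}\nabla^{\le k+2}j\|_{L^2(D)}.\]
\end{lem}

\begin{proof}
The field $s=(I-Q_0)(\psi j)$ is divergence free on $\R^3$. By the preceding remarks, $\|s\|_{H^l(B)}\lesssim\|\la x\ra^{-1}\nabla^{\le l}j\|_{L^2}$ for every $l$. Since the restriction of $Q_0(\psi j)$ to $D$ lies in $\G$,
\[\Rm j=Q\bigl((1-\psi)j+s\bigr).\]
Given $\nabla\varphi\in\G$, Poincar\'e's inequality lets us extend $\varphi$ to $\R^3$ in such a way that $\|\nabla\varphi\|_{L^2(\K)}\lesssim\|\nabla\varphi\|_{L^2(D_2)}$. Then $\int_Ds\cdot\nabla\varphi=-\int_\K s\cdot\nabla\varphi$. Thus $\|Qs\|_{L^2(D)}\lesssim\|s\|_{L^2(\K)}$, and
\[\|\Rm j\|_{L^2(D)}\lesssim\|\la x\ra^{-1}j\|_{L^2(D)}.\]

Write $\Rm j=\nabla\pi$. Then
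\[\Delta\pi=\dv((1-\psi)j)\quad\text{in }D,\qquad\pa_\nu\pi=(j+s)\cdot\nu\quad\text{on }\pa D.\]
Elliptic regularity bounds $\|\Rm j\|_{H^{k+2}(D_3)}$ as required. For $r>2R_0$, the function $\pi$ is harmonic and has square integrable gradient. Its flux through large spheres equals $-\int_{\pa D}s\cdot\nu$, which vanishes because $\dv s=0$ in $\K$. So its expansion in spherical harmonics has no $1/r$ term, and
\[|\nabla^l\Rm j|\lesssim r^{-3-l}\|\Rm j\|_{L^2},\qquad r\ge3R_0.\]
Since $r^{-2}$ is square integrable at infinity, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-Q}]
The operator $\Rm$ commutes with $\pa_t$. For $t\ge1$, Lemma \ref{lem-R} gives
\[\|Z^{\le k}L^{\le1}\Rm j\|_{L^2}\lesssim t\|\la x\ra Z^{\le k+1}\Rm j\|_{L^2}\lesssim t\|\la x\ra^{-1}\pa^{\le k+3}j\|_{L^2}.\]
The lemma also bounds the other two terms of \eqref{N} directly. Hence $\|\Rm j\|_{N_k}\lesssim\|j\|_{N_{k+3}}$.

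For $Q_0(\psi j)$, the terms of \eqref{N} without a boost are bounded by $\|\psi j\|_{N_k}$, because $Q_0$ has degree $0$. For the boost, the conservation law gives
\[L_iQ_0(\psi j)=Q_0L_i(\psi j)+[x_i,Q_0]\dv(\psi\T)-[x_i,Q_0](\T\nabla\psi).\]
The operator $[x_i,Q_0]\dv$ has degree $0$. In the last term, a multiplier of degree $-1$ acts on a function supported in $\overline B$, so \eqref{hardy} applies. Both facts persist after commuting with $Z^{\le k}$, and we obtain
\[\|Z^{\le k}LQ_0(\psi j)\|_{L^1L^2}\lesssim\|\psi j\|_{N_k}+\|Z^{\le k}\T\|_{L^1L^2}.\qedhere\]
\end{proof}

\section{Small data global existence}

For an interval $J$, set
\[\mathcal C^M(J)=\bigcap_{i=0}^MC^i(J;H^{M-i}(D)),\qquad\En_M(t)=\|\pa^{\le M}W(t)\|_{L^2(D)}.\]
The precise form of Theorem \ref{meta} reads as follows.

\begin{thm}\label{main}
Assume \eqref{H2}. There are an integer $M$ and an $\ep_0>0$ with the following property. Suppose that $W_0$ satisfies \eqref{H1} and
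\begin{equation}\label{data}
\|\la x\ra\nabla^{\le M}\Omega^{\le2}W_0\|_{L^2(D)}\le\ep\le\ep_0.
\end{equation}
Then \eqref{EP} has a unique solution $W\in\mathcal C^M([0,\infty))$. It satisfies \eqref{H1} at all times, and hence solves \eqref{EP0}. Moreover,
\begin{equation}\label{concl}
\sup_{t\ge0}\En_M(t)+\sup_TT^{\frac12+\frac1{25}}\|\pa^{\le2}W\|_{L^2([T,2T];L^\infty(D))}\lesssim\ep.
\end{equation}
Finally, there is a finite energy solution of $PU^+=0$ on $\R\times\R^3$ such that
\[\lim_{t\to\infty}\bigl\|\pa^{\le1}\bigl((v,E)-U^+\bigr)(t)\bigr\|_{L^2(D)}=0.\]
\end{thm}

We begin with the structure of the equations. Suppose that $W$ solves \eqref{EP} and satisfies \eqref{H1} at each time. Put
\[j=nv,\qquad q=\tfrac12|v|^2+h(1+n)-n.\]
Since $Qv=v$ and $v\cdot\nabla v=\frac12\nabla|v|^2$, we have
\begin{equation}\label{first}
\pa_tn=-\dv(v+j),\qquad\pa_tv=E-\nabla n-\nabla q,\qquad\pa_tE=-v-Qj.
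\end{equation}
As $n=\dv E$, and $\nabla\dv=\Delta$ on gradients, it follows that
\begin{equation}\label{KG}
Pv=\nabla\dv j-\nabla\pa_tq-Qj,\qquad PE=\nabla q-\pa_tQj.
\end{equation}
We also compute from \eqref{EP} that
\[\pa_tj=-\dv(\varrho\,v\otimes v)+v\cdot\nabla v-n\nabla h(\varrho)+E\dv E.\]
Because $v$ and $E$ are curl free, this is a conservation law:
\begin{equation}\label{mom}
\pa_tj=\dv\T,\qquad\T=E\otimes E-\varrho\,v\otimes v+\Bigl(\frac{|v|^2-|E|^2}2-\int_0^nsh'(1+s)\,ds\Bigr)I.
\end{equation}
Each of $j$, $q$, and $\T$ is a smooth function of $W$ that vanishes to second order at $W=0$.

\subsection{Local theory and energy estimates}
Elliptic regularity for the Neumann problem shows that $Q$ is bounded on each $H^l(D)$. It also gives
\begin{equation}\label{divcurl}
\|U\|_{H^{l+1}}\lesssim\|\dv U\|_{H^l}+\|U\|_{L^2}\qquad\text{if }U\in\G,\ U\cdot\nu|_{\pa D}=0.
\end{equation}

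We use the classical local theory of the compressible Euler equations with the slip condition \cite{Schochet}, \cite{BdV}. Let $M\ge3$, and prescribe a force $E\in\mathcal C^M$ and compatible data $(n_0,v_0)\in H^M$ with $\|n_0\|_{L^\infty}$ small. Then the first two equations of \eqref{EP} have a unique local solution in $\mathcal C^M$. Its norm and time of existence are controlled by the norms of the data and of the force. The exterior case follows from the cases of a bounded domain and of $\R^3$ by finite speed of propagation.

\begin{lem}\label{lem-lwp}
For $M\ge3$ there are $c_0,t_0>0$ such that, if $W_0$ satisfies \eqref{H1} and $\|W_0\|_{H^M}\le c_0$, then \eqref{EP} has a unique solution in $\mathcal C^M([0,t_0])$. It satisfies \eqref{H1} at each time.
\end{lem}

\begin{proof}
Consider the fields $E$ in a fixed large ball of $\mathcal C^M([0,t_0])$ whose time derivatives of order less than $M$ at $t=0$ are the formal ones. Solve the Euler equations with force $E$, and set $\tilde E=E_0-\int_0^tQ(\varrho v)\,ds$. Then $\tilde E$ has the same initial derivatives, and
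\[\|\tilde E\|_{\mathcal C^M}\lesssim\|W_0\|_{H^M}+t_0\|\varrho v\|_{\mathcal C^M}.\]
For small $t_0$, the map $E\mapsto\tilde E$ therefore preserves this set. By the $L^2$ energy estimate for differences, it is a contraction in $C([0,t_0];L^2)$. The iterates converge to a solution whose derivatives of order at most $M$ lie in $L^\infty L^2$. The integral formula then gives $E\in\mathcal C^M$, and the Euler theory gives $(n,v)\in\mathcal C^M$. The estimate for differences also gives uniqueness.

Clearly $E(t)\in\G$. As $Q$ preserves the divergence and the normal trace, $\dv E=n$ and $E\cdot\nu=0$. By Kelvin's theorem, the circulation of $v$ around every closed curve remains zero, so $v(t)\in\G$.
\end{proof}

\begin{lem}\label{lem-energy}
Let $M\ge5$, and let $W\in\mathcal C^M([0,t_1])$ be such a solution, with $\sup\En_M$ sufficiently small. There is a function $e(t)\approx\En_M(t)^2$ with $|e'|\lesssim e^{3/2}$. If $t_1\ge1$, then
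\begin{equation}\label{top}
\sup_{[0,t_1]}\En_M^2\lesssim\|W_0\|_{H^M}^2+\|\pa^{\le2}W\|_{L^1([0,t_1];L^\infty)}\sup_{[0,t_1]}\En_M^2.
\end{equation}
\end{lem}

\begin{proof}
Write $(n_i,v_i,E_i)=\pa_t^iW$ within this proof, and let
\[e=\sum_{i\le M}\int_Dh'(\varrho)n_i^2+\varrho|v_i|^2+|E_i|^2\,dx.\]
Put $\sigma_l=\sum_{i\le M-l}\|\pa_t^iW\|_{H^l}$. Solve \eqref{first} for $\dv v$ and $\nabla n$, recall that $\dv E=n$, and use \eqref{divcurl}. This gives $\sigma_{l+1}\lesssim\sigma_l+\En_M^2$, and so $e\approx\En_M^2$. The equations also give $\En_M(0)\lesssim\|W_0\|_{H^M}$.

Differentiating \eqref{EP} in time, we find
\begin{align*}
\pa_tn_i+v\cdot\nabla n_i+\varrho\dv v_i&=-[\pa_t^i,v]\cdot\nabla n-[\pa_t^i,n]\dv v,\\
\pa_tv_i+v\cdot\nabla v_i+h'(\varrho)\nabla n_i-E_i&=-[\pa_t^i,v]\cdot\nabla v-[\pa_t^i,h'(\varrho)]\nabla n,\\
\pa_tE_i+v_i&=-Q\pa_t^ij.
\end{align*}
Denote the right sides collectively by $C_i$. Multiply the equations by $h'(\varrho)n_i$, $\varrho v_i$, and $E_i$, respectively, and integrate. There are no boundary terms, since $v\cdot\nu=v_i\cdot\nu=0$. The coupling terms add up to $-nv_i\cdot E_i$. Thus
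\begin{equation}\label{ediff}
|e'|\lesssim\|\pa^{\le1}W\|_{L^\infty}\En_M^2+\En_M\sum_{i\le M}\|C_i\|_{L^2}.
\end{equation}
For $i=M$, the computation is justified by mollifying in $t$, which preserves the boundary condition, and using Friedrichs' lemma. By Sobolev's inequality, \eqref{ediff} implies $|e'|\lesssim e^{3/2}$.

Now let $\Sigma=J\times D$, where $J\subset[0,t_1]$ is a unit interval. Stein's extension operator \cite[Chapter 5]{AF} and Moser's product and commutator inequalities on $\R^4$ give
\[\|C_i\|_{L^2(\Sigma)}\lesssim\|W\|_{W^{1,\infty}(\Sigma)}\|W\|_{H^M(\Sigma)}\lesssim\|\pa^{\le2}W\|_{L^1(J;L^\infty)}\sup_J\En_M.\]
Integrate \eqref{ediff}, and sum over a cover of $[0,t_1]$ by such intervals with bounded overlap. This proves \eqref{top}.
\end{proof}

We also need the weighted norms to remain finite on bounded time intervals.

\begin{lem}\label{lem-pers}
Given $k$, let $M$ be sufficiently large. If $W$ is as in Lemma \ref{lem-energy} and \eqref{data} holds with $\ep\le1$, then
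\[\sup_{[0,t_1]}\|\la x\ra Z^{\le k}W\|_{L^2}\le C(t_1)\Bigl(\ep+\sup_{[0,t_1]}\En_M\Bigr).\]
\end{lem}

\begin{proof}
Only $Y=\psi W$ needs to be estimated. It solves
\[\pa_tY+\sum_{i=1}^3A^i(W)\pa_iY+A^0Y=H-(0,0,Q_0(\psi j)).\]
Here $A^0$ is constant, the $A^i$ are symmetrized by $\operatorname{diag}(h'(\varrho),\varrho I,I)$, and
\[H=\sum_{i=1}^3(\pa_i\psi)A^i(W)W+\bigl(0,0,(1-\psi)Q_0(\psi j)-\psi\Rm j\bigr).\]
By Lemma \ref{lem-R}, $\|\la x\ra\nabla^{\le M-2}\Omega^{\le2}H\|_{L^2}\lesssim\En_M$.

Let $y_{a,l}=\|\Omega^{\le a}W\|_{H^l}$, where $2\le l\le M-2-a$. We have $y_{0,l}\le\En_M$. For $a=1$ and then $a=2$, apply $a$ rotations to the system. Apart from $H$, two types of source terms arise, possibly under a multiplier of degree $0$. In the first type, all $a$ rotations fall on one otherwise undifferentiated factor $W$; these terms are $O(y_{a,l})$ in $H^l$. In the second type, each factor carries fewer than $a$ rotations; these are controlled by $y_{a-1,l+1}$, since $H^l$ is an algebra. The $H^l$ energy inequality and Gr\"onwall's lemma therefore bound $y_{a,l}$. As usual, finiteness is justified by replacing the last rotation by a difference quotient along its flow.

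By \eqref{trace} and the algebra property of $H^2(\mathbb S^2)$, these bounds control the norm $\|\la x\ra\nabla^{\le l}\Omega^{\le2}j\|_{L^2}$ for $l\le M-6$. They therefore control the same norm of $Q_0(\psi j)$. By Sobolev's inequality, they also bound $\nabla^{\le l}\Omega^{\le2}A^i(W)$ pointwise. We may now view the system as a linear symmetric hyperbolic system with a known source. Apply the energy inequality to $\nabla^{\le l}\Omega^{\le2}Y$ with the weight $\min(\la x\ra,R)$, and let $R\to\infty$. This proves the lemma for spatial derivatives. Time derivatives are recovered successively from \eqref{first}, using Lemma \ref{lem-R} for the terms $Q\pa_t^ij$.
\end{proof}

\subsection{The nonlinear estimate}

\begin{lem}\label{lem-non}
Let $\Theta$ be smooth near the origin, with $\Theta(0)=0$ and $\Theta'(0)=0$. Given $k$, let $M$ be sufficiently large. If
\[\mathcal A=\mathcal A(T_*)=\|W\|_{X_4}+\sup_{[0,T_*]}\En_M\]
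is sufficiently small, then $\|\Theta(W)\|_{N_k}\lesssim\mathcal A^2$.
\end{lem}

\begin{proof}
Let $\eta=\delta/8$, and set
\[f_1=\Omega^{\le2}L^{\le1}\Theta(W),\quad f_2=t\la x\ra^{-1}\Theta(W),\quad f_3=t^{-1/2}\la x\ra\Omega^{\le2}\Theta(W).\]
With $p_1=p_2=1$ and $p_3=2$, we must bound $\|\pa^{\le k}f_i\|_{L^{p_i}L^2}$. We first show that
\begin{equation}\label{low}
\|\la x\ra^\eta f_i\|_{L^{p_i}_TL^2}\lesssim T^{-\delta/2}\mathcal A^2,\qquad i=1,2,3.
\end{equation}

On $D_2$, Sobolev's inequality gives $\|\pa^{\le3}\Theta(W)\|_{L^2(D_2)}\lesssim\|\pa^{\le3}W\|_{L^2(D_2)}^2$. This region thus contributes $O(T^{1-2b}\mathcal A^2)$ for $i=1,2$ and $O(T^{-1/2-b}\mathcal A^2)$ for $i=3$. Both bounds are better than \eqref{low}.

For $r\ge R_0$, let $|f|_r=\|\Omega^{\le2}f(t,r\,\cdot)\|_{L^2_\omega}$. By \eqref{trace}, $|W|_r\lesssim r^{-1}\mathcal A$. Since $H^2(\mathbb S^2)$ is an algebra that is stable under smooth composition,
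\[|\Theta(W)|_r\lesssim|W|_r^2,\qquad|L\Theta(W)|_r\lesssim|W|_r|LW|_r.\]
Define
\[a(t)=\sup_{r\ge R_0}m|W|_r,\qquad a_\eta(t)=\sup_{r\ge R_0}r^\eta m|W|_r.\]
By \eqref{X}, $\|a\|_{L^2_T}\lesssim T^{-1/2}\mathcal A$. We also have $m|W|_r\lesssim t^\delta r^{-1/2}\mathcal A$, so that $a_\eta\lesssim a^{1-2\eta}(t^\delta\mathcal A)^{2\eta}$. H\"older's inequality gives
\[\|a_\eta\|_{L^2_T}\lesssim T^{-\frac12+2\eta(1+\delta)}\mathcal A\le T^{-\frac12+\frac\delta2}\mathcal A.\]
Note also that $\|r^{-1}m^{-2}\|_{L^2_x}\lesssim t^{-\delta}$. In the region $r\ge R_0$ we therefore have
\begin{align*}
\|r^\eta f_1\|_{L^1_TL^2}&\lesssim\|a_\eta\|_{L^2_T}\|m^{-1}\Omega^{\le2}L^{\le1}W\|_{L^2_TL^2},\\
\|r^\eta f_2\|_{L^1_TL^2}&\lesssim T^{1-\delta}\|a_\eta\|_{L^2_T}\|a\|_{L^2_T},\\
\|r^\eta f_3\|_{L^2_TL^2}&\lesssim T^{-\frac12-\delta}\|a_\eta\|_{L^2_T}\|r\,\Omega^{\le2}W\|_{L^\infty_TL^2}.
\end{align*}
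By \eqref{X}, each right side is $O(T^{\frac12-\delta}\mathcal A\|a_\eta\|_{L^2_T})$. This proves \eqref{low}.

At the highest order, we bound the coefficients of $\Omega$ and $L$ crudely and get
\begin{equation}\label{high}
\|\la x\ra^{-3}\pa^{\le M-3}f_i(t)\|_{L^2}\lesssim t\|\pa^{\le M}\Theta(W)(t)\|_{L^2}\lesssim t\mathcal A^2.
\end{equation}
Partition $[1,T_*]$ into dyadic intervals, merging an incomplete last interval with its predecessor. Each resulting interval $J$ has $|J|\ge1$ and lies in $[T,4T]$, where $T$ is its left endpoint. Lemma \ref{lem-int} with $K=M-3$, together with \eqref{low} and \eqref{high}, yields
\[\|\pa^{\le k}f_i\|_{L^{p_i}(J;L^2)}\lesssim T^{-\frac\delta2(1-\theta)+2\theta}\mathcal A^2,\qquad\theta=\frac{k+1}{M-2}.\]
For large $M$ the exponent is at most $-\delta/4$, and we can sum over $J$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $k_1$ be the integer $k'$ that Theorem \ref{thm-lin} provides for $k=5$. Choose $M$ so that Lemma \ref{lem-non} applies with $k=k_1+4$, and so that Lemma \ref{lem-pers} supplies all the regularity used below.

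If $\ep$ is small, Lemmas \ref{lem-lwp} and \ref{lem-energy} give a solution on $[0,2]$ with $\En_M\lesssim\ep$. By Lemma \ref{lem-pers}, the weighted norms of $W$ on $[0,2]$ are $O(\ep)$, and in particular $\mathcal A(2)\lesssim\ep$. The same lemma shows that $W$ is regular, and that $\mathcal A(T_*)$ is finite and continuous, for as long as $\En_M$ stays small. We claim that
\begin{equation}\label{boot}
\mathcal A(T_*)\lesssim\ep+\mathcal A(T_*)^{3/2}
\end{equation}
whenever $T_*\ge2$ and $\mathcal A(T_*)$ is sufficiently small.

Sobolev's inequality on $D_2$ and on $\mathbb S^2$ gives
\begin{equation}\label{decay}
\|\pa^{\le2}W\|_{L^2_TL^\infty}\lesssim T^{-\frac12-\delta}\|W\|_{X_4}.
\end{equation}
Summing over $T$, we get $\|\pa^{\le2}W\|_{L^1([0,T_*];L^\infty)}\lesssim\mathcal A$. Hence \eqref{top} yields
\[\sup_{[0,T_*]}\En_M\lesssim\ep+\mathcal A^{3/2}.\]

Next, by \eqref{KG}, \eqref{mom}, Proposition \ref{prop-Q}, and Lemma \ref{lem-non},
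\begin{equation}\label{source}
\|P(v,E)\|_{N_{k_1}}\lesssim\|(j,q,\T)\|_{N_{k_1+4}}\lesssim\mathcal A^2.
\end{equation}
Let $\chi(t)$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Theorem \ref{thm-lin} applies to $\chi v$ and to $\chi E$. The terms containing $1-\chi$ or derivatives of $\chi$ are supported in $t\le2$, and they contribute $O(\ep+\mathcal A^2)$. Since $n=\dv E$, we conclude that
\[\|W\|_{X_4}\lesssim\|(v,E)\|_{X_5}\lesssim\ep+\mathcal A^2.\]
This proves \eqref{boot}.

By continuity, $\mathcal A(T_*)\lesssim\ep$ on the whole interval of existence, provided that $\ep_0$ is small. Lemma \ref{lem-lwp} then shows that the solution is global, and \eqref{concl} follows from \eqref{decay}.

It remains to prove scattering. Let $U=(v,E)$. By \eqref{source} and the second term of \eqref{X}, in which $b>\frac12$,
\[P(\psi U)=\psi PU-[\Delta,\psi]U\in L^1([1,\infty);L^2(\R^3)).\]
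Duhamel's formula gives a free wave $U^+$ with $\|\pa^{\le1}(\psi U-U^+)(t)\|_{L^2}\to0$. The second term of \eqref{X} and Sobolev's inequality in $t$ also show that $\|\pa^{\le1}((1-\psi)U)(t)\|_{L^2}\to0$. This completes the proof. \qed

\end{document}
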